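\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\diam}{\operatorname{diam}_{\Q}}
\newcommand{\lin}{\operatorname{lin}}

\title{\scshape On Covering Minima: Algorithms and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-th covering minimum of a convex body $K\subset\R^d$ is the least dilation factor for which the integer translates of $K$ meet every affine subspace of codimension $k$. For rational polytopes in fixed dimension, the two extreme cases, which give the lattice width and the covering radius, can be computed in polynomial time. We settle the problem of whether all covering minima can be computed: they cannot. For every $k\ge10$ and every sufficiently large fixed dimension, it is undecidable whether the $k$-th covering minimum of a $0$-symmetric lattice polytope equals the preceding one. Such ties are the only obstruction. In fixed dimension, we compute every covering minimum that exceeds its predecessor, and we approximate all of them by a fully polynomial-time scheme. We also compute the second covering minimum exactly in polynomial time.
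\end{abstract}

\maketitle

\section{Introduction}

Kannan and Lov\'asz \cite{KL} introduced a sequence of invariants, the \emph{covering minima}, that connects the lattice width of a convex body to its covering radius. They are defined as follows.

\begin{definition}
For a convex body $K\subset\R^d$ and $0\le k\le d$, the \emph{$k$-th covering minimum} is
\[
\mu_k(K):=\inf\{t>0\colon tK+\Z^d\text{ meets every affine subspace of dimension }d-k\}.
\]
The number $\mu(K):=\mu_d(K)$ is the \emph{covering radius}, and $1/\mu_1(K)$ is the \emph{lattice width}.
\end{definition}

\emph{We ask whether there is an algorithm that computes the covering minima of a rational polytope, and we show that the answer is no.}

{\bf Motivation and related work.}
Covering minima were designed as a tool for the flatness theorem, on which Lenstra-type algorithms for integer programming rest \cite{Lenstra,KL}. Both ends of the sequence $\mu_1\le\dots\le\mu_d$ are well understood algorithmically. In fixed dimension, the lattice width of a rational polytope can be computed in polynomial time (see \cite{Sebo}). The same holds for the covering radius, by the theorem of Kannan \cite{Kannan} that solved the Frobenius problem for a fixed number of coins. Further algorithms for the covering radius were developed for the lonely runner conjecture \cite{CMNS,ACS}.

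The intermediate minima have resisted computation. Gonz\'alez Merino and Schymura \cite{GMS} conjectured their values for the simplex $\operatorname{conv}(e_1,\dots,e_d,-e_1-\dots-e_d)$. Codenotti, Santos and Schymura \cite{CSS} showed that this conjecture about one family of simplices is equivalent to a sharp bound on the covering radius of all non-hollow lattice polytopes. To our knowledge, no algorithm has been available for any index $1<k<d$, even when $d=3$. The difficulty is that $\mu_k$ is a maximum of covering radii over infinitely many projections.

Our starting point is the work of Averkov, Brose, De Loera, Lopez-Campos and Torres \cite{ABDLT} on lattice diameters, which are also maxima over infinitely many lattice directions. They confine the optimal directions to a finite set by comparing them with the longest rational segment of the polytope \cite[Section 4]{ABDLT}. They find an optimal direction by a binary search over one scalar, solving integer linear programs at each step \cite[Section 2]{ABDLT}. We carry both steps over from directions to projections, using the longest rational segment of the \emph{projected} polytope. The method fails only when $\mu_k=\mu_{k-1}$, and this tells us where to look for hard instances.

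\subsection*{Our Contributions}
In Section~\ref{sec:alg} we prove that finitely many projections determine $\mu_k$ up to a prescribed error. They determine it exactly when there is a gap to $\mu_{k-1}$.

\medskip\noindent\textbf{Theorem \ref{thm:approx}.} \emph{Fix $1\le k\le d$. For a rational $d$-polytope $P$, the number $\mu_k(P)$ can be approximated within a factor $1+\varepsilon$ in time polynomial in the size of $P$ and in $1/\varepsilon$. If $\gamma:=\mu_k(P)-\mu_{k-1}(P)$ is positive, then $\mu_k(P)$ can be computed exactly, without knowing $\gamma$, in time polynomial in the size of $P$ and in $1+\mu_1(P)/\gamma$.}\medskip

For $k=2$ no gap is needed.

\medskip\noindent\textbf{Theorem \ref{thm:second}.} \emph{Fix $d\ge2$. The second covering minimum of a rational $d$-polytope can be computed in polynomial time.}\medskip

In particular, all covering minima of a rational $3$-polytope can be computed in polynomial time. In Section~\ref{sec:hard} we prove our main result, which shows that the gap cannot be dispensed with in general.

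\medskip\noindent\textbf{Theorem \ref{thm:undec}.} \emph{There is a constant $c$ with the following property. For every fixed $k\ge10$ and $d\ge k+c$, it is undecidable whether a given $0$-symmetric lattice $d$-polytope $P$ satisfies $\mu_k(P)=\mu_{k-1}(P)$. Moreover, no algorithm computes $\mu_k(P)$ for these polytopes.}\medskip

The constant $c$ comes from the degree of a universal Diophantine equation and is very large. We deduce that the denominator of the rational number $\mu_k(P)$ admits no computable bound. We also deduce that $1/\varepsilon$ in Theorem~\ref{thm:approx} cannot be replaced by $\log(1/\varepsilon)$ unless $\mathsf P=\mathsf{NP}$.

\subsection*{Notation}
Convex bodies are compact and have interior points. A \emph{flat} is an affine subspace. We have $\mu(K)>1$ if and only if $K+\Z^d\ne\R^d$, and $\mu(K)\ge1$ if and only if some translate of $K$ has no interior lattice point. Covering minima are translation invariant and homogeneous of degree $-1$. The \emph{width} of a compact set $K$ in direction $u$ is $w_K(u):=\max_{x,x'\in K}\langle u,x-x'\rangle$. As in \cite{ABDLT}, the \emph{rational diameter} of a convex body is
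\[
\diam(K):=\max\{s\colon sv\in K-K\text{ for some }v\in\Z^d\setminus\{0\}\}=1/\lambda_1(K-K),
\]
where $\lambda_i$ denotes the $i$-th successive minimum.

A \emph{lattice projection} of rank $i$ is a matrix $U\in\Z^{i\times d}$ with $U\Z^d=\Z^i$. Its rows form a basis of $M\cap\Z^d$ for a rational subspace $M$, and every rational subspace arises in this way. We write $K_M:=UK$, which is well defined up to unimodular equivalence, and we set $\mu(K_{\{0\}}):=0$. Kannan and Lov\'asz \cite{KL} showed that
\begin{equation}\label{eq:KL}
\mu_k(K)=\max\{\mu(K_M)\colon M\text{ rational},\ \dim M=k\}.
\end{equation}
Since $\mu(K_M)$ is monotone in $M$, we may also allow $\dim M\le k$.

We use two algorithmic theorems throughout. In fixed dimension, integer linear programs can be solved in polynomial time \cite{Lenstra}. In fixed dimension, the covering radius of a rational polytope is a rational number that can be computed in polynomial time \cite{Kannan}.

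\section{An approximation scheme for covering minima in fixed dimension}\label{sec:alg}

A long lattice segment in a projection allows us to project further at little cost. If there is no such segment, then the projection is built from directions of small width. The next lemma makes this precise. Part (a) is an argument of Kannan and Lov\'asz \cite{KL}, and a similar dichotomy underlies the finiteness theorem of Nill and Ziegler \cite{NZ}.

\begin{lemma}\label{lem:dichotomy}
Let $K\subset\R^d$ be a convex body and $M$ a rational subspace of dimension $i\ge1$. Put $Q:=K_M$ and $\Delta:=\diam(Q)$.
\begin{enumerate}
\item[(a)] Let $v\in\Z^i$ be primitive with $\Delta v\in Q-Q$. Let $M'\subset M$ be the subspace of dimension $i-1$ for which $K_{M'}$ is the projection of $Q$ along $v$. Then $\mu(K_M)\le\mu(K_{M'})+1/\Delta$.
\item[(b)] $M$ is spanned by vectors $u\in\Z^d$ with $w_K(u)\le(i!)^2\Delta$.
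\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t:=\mu(K_{M'})$ we have $tQ+\Z^i+\R v=\R^i$. The body $Q/\Delta$ contains a translate of $[0,v]$, and $[0,v]+\Z v=\R v$. Hence $(t+1/\Delta)Q+\Z^i=\R^i$.

(b) Mahler's transference theorem \cite[Section 23]{Gruber} states that $\lambda_1(C)\lambda_i(C^\circ)\le(i!)^2$ for every $0$-symmetric convex body $C\subset\R^i$ and its polar $C^\circ$. For $C=Q-Q$, the norm with unit ball $C^\circ$ is $w_Q$. So there are $i$ linearly independent vectors $a\in\Z^i$ with $w_Q(a)\le(i!)^2\Delta$. If $Q=UK$, then the vectors $u=U^\top a$ span $M$ and satisfy $w_K(u)=w_Q(a)$.
\end{proof}

Directions of small width are few and can be listed. The count is the classical argument with residue classes \cite{BHW}, and the search follows \cite[Section 2]{ABDLT}.

\begin{lemma}\label{lem:list}
Fix $r$. Let $S\subset\R^r$ be a rational $r$-polytope of lattice width $m$, and let $T\ge1$ be rational. At most $(2T+1)^r$ vectors $u\in\Z^r$ satisfy $w_S(u)\le Tm$. The number $m$ and all these vectors can be computed in time polynomial in $T$ and the size of the input.
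\end{lemma}

\begin{proof}
Put $q:=\lfloor2T\rfloor+1$. If two distinct integer vectors are congruent modulo $q$, then their difference has width at least $qm>2Tm$. So each residue class contains at most one of the vectors in question.

After scaling, $S$ is a lattice polytope and $m$ is an integer between $1$ and $w_S(e_1)$. For fixed $s$, the condition $w_S(u)\le s$ is the linear system $\langle u,p-p'\rangle\le s$, where $p,p'$ range over the vertices of $S$. By symmetry, we may replace $u\ne0$ by the disjunction of the inequalities $u_1\ge1,\dots,u_r\ge1$. Thus $r$ integer programs decide whether $m\le s$, and a binary search finds $m$. The solutions of $w_S(u)\le Tm$ can then be listed in lexicographic order, with $O(r)$ integer programs per solution.
\end{proof}

For a rational $d$-polytope $P$, write $w:=w_P$ and $w_0:=1/\mu_1(P)$, and set
\[
D(T):=\{u\in\Z^d\colon w(u)\le Tw_0\}.
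\]

\begin{theorem}\label{thm:approx}
Fix $1\le k\le d$. For a rational $d$-polytope $P$, the number $\mu_k(P)$ can be approximated within a factor $1+\varepsilon$ in time polynomial in the size of $P$ and in $1/\varepsilon$. If $\gamma:=\mu_k(P)-\mu_{k-1}(P)$ is positive, then $\mu_k(P)$ can be computed exactly, without knowing $\gamma$, in time polynomial in the size of $P$ and in $1+\mu_1(P)/\gamma$.
\end{theorem}

\begin{proof}
Write $\mu_i:=\mu_i(P)$. Let $0<\eta\le1$ and $T:=(k!)^2/\eta$. For $0\le i\le k$, let $\nu_i$ be the maximum of $\mu(P_M)$ over the subspaces $M$ spanned by at most $i$ vectors of $D(T)$. By Lemma~\ref{lem:list} and Kannan's algorithm, $\nu_i$ can be computed in time polynomial in the size of $P$ and in $1/\eta$. We claim that
\begin{equation}\label{eq:sandwich}
\nu_i\le\mu_i\le\nu_i+i\eta\mu_1 .
\end{equation}
The first inequality follows from \eqref{eq:KL}. For the second, start with an optimal subspace $M$ of dimension $i$. If $\diam(P_M)\le w_0/\eta$, then $M$ is spanned by vectors of $D(T)$ by Lemma~\ref{lem:dichotomy}(b). Otherwise Lemma~\ref{lem:dichotomy}(a) replaces $M$ by a smaller subspace and loses at most $\eta\mu_1$. This can happen at most $i$ times, which proves \eqref{eq:sandwich}. Since $\nu_k\ge\mu_1$, the choice $\eta=\min(1,\varepsilon/k)$ gives $\nu_k\le\mu_k\le(1+\varepsilon)\nu_k$.

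Now let $\gamma>0$. Run through $\eta=1,\frac12,\frac14,\dots$ and stop as soon as $\nu_k\ge\nu_{k-1}+k\eta\mu_1$. By \eqref{eq:sandwich}, this happens at the latest when $2k\eta\mu_1\le\gamma$. At the moment of stopping, \eqref{eq:sandwich} also gives $\gamma\ge\eta\mu_1$. If $M$ attains $\mu_k$, then Lemma~\ref{lem:dichotomy}(a) yields $\diam(P_M)\le1/\gamma\le w_0/\eta$. So $M$ is spanned by vectors of $D(T)$, and $\nu_k=\mu_k$.
\end{proof}

\subsection{An exact algorithm for the second covering minimum}

If $\mu_2(P)$ is very close to $\mu_1(P)$, then the second direction of an optimal projection can have huge width on $P$. We show that it still has nearly minimal width on a suitable slice of $P$.

After scaling, let $P$ be a lattice $d$-polytope. For a primitive $u\in\Z^d$, the \emph{height} of a point $x$ is $\langle u,x\rangle-\min_{p\in P}\langle u,p\rangle$. For $0\le h\le w(u)$, let $P(h)$ be the slice of $P$ at height $h$, and put
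\[
f_v(h):=w_{P(h)}(v)\qquad(v\in\Z^d\setminus\Z u).
\]
This is the length of the chord at height $h$ in the image of $P$ under $x\mapsto(\langle u,x\rangle,\langle v,x\rangle)$. So $f_v$ is continuous, concave and non-negative, and it depends only on $v$ modulo $u$.

\begin{lemma}\label{lem:plane}
Suppose that $\mu_2(P)>\mu_1(P)$, and let $M$ be a plane that attains $\mu_2(P)$. Then either $M$ is spanned by vectors of $D(12)$, or $M\cap\Z^d$ has a basis $u,v$ with $u\in D(2)$ and with the following properties, where $W:=w(u)$.
\begin{enumerate}
\item[(a)] $f_v(0)\le W-1$.
\item[(b)] For every $v_0\in\Z^d\setminus\Z u$ with $f_{v_0}(0)\le W-1$, there is a number $h\in\{2^i\colon i\in\Z\}$ such that
\[
\frac1{2+4w(v_0)}\le h<W\qquad\text{and}\qquad f_v(h)\le4\min_{v'\in\Z^d\setminus\Z u}f_{v'}(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau:=1/\mu_2(P)<w_0$ and $\Delta:=\diam(P_M)$. If $\Delta\le3\tau$, then $M$ is spanned by vectors of $D(12)$ by Lemma~\ref{lem:dichotomy}(b). So let $\Delta>3\tau$. Lemma~\ref{lem:dichotomy}(a) gives a primitive $u\in M$ with $1/\tau\le1/W+1/\Delta$. Hence $\tau<W<\frac32\tau$, and $u\in D(2)$. Extend $u$ to a basis $u,v$ of $M\cap\Z^d$. By the choice of $u$, we have $f_v(h^*)=\Delta$ for some height $h^*$. Put $\delta:=W-\tau\in(0,\tau/2)$.

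We first show that
\begin{equation}\label{eq:lower}
f_{v'}(\delta)\ge\tau\qquad\text{for all }v'\in\Z^d\setminus\Z u .
\end{equation}
It suffices to treat the case in which $u,v'$ are the rows of a lattice projection. Let $Q'$ be the image of $P$ under this projection. If \eqref{eq:lower} fails, then $f_{v'}(h)<\tau$ for some $h$ with $\delta<h<\tau$. Translate $\tau\Z^2$ so that it has a column at height $h$ that avoids the chord of $Q'$ at this height. The other columns miss $Q'$, because $h-\tau<0$ and $h+\tau>W$. Thus $\mu(Q')>1/\tau$, contradicting \eqref{eq:KL}.

Next, some translate of $\tau\Z^2$ misses the interior of $P_M$. One of its columns has its height in the interval $[\delta/2,W-\delta/2]$ of length $\tau$, and the chord at that height has length at most $\tau$. By concavity, $f_v\le\tau$ at an endpoint of this interval. The proof of \eqref{eq:lower} applies to $-u$ as well, so after a possible change of the sign of $u$ we have both \eqref{eq:lower} and
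\begin{equation}\label{eq:upper}
f_v(\delta/2)\le\tau .
\end{equation}

(a) If $h^*\le\delta/2$, then concavity on $[h^*,W]$ gives $f_v(\delta/2)\ge(1-\frac{\delta}{2W})\Delta>\tau$, which is impossible. So $h^*>\delta/2$. Since $f_v(h^*)>\tau$, concavity and \eqref{eq:upper} give $f_v(0)\le\tau<W$. Both $f_v(0)$ and $W$ are integers.

(b) We claim that $\delta\ge1/(1+2w(v_0))$, and we may assume $\delta<1$. Every vertex of $P$ outside $P(0)$ has height at least one. So each point of $P(\delta)$ has the form $y+s(z-y)$ with $y\in P(0)$, $z\in P$ and $0\le s\le\delta$. Together with \eqref{eq:lower}, this gives
\[
W-\delta=\tau\le f_{v_0}(\delta)\le W-1+2\delta\,w(v_0),
\]
which is the claim. Let $h$ be the power of two in $[\delta/2,\delta)$. Each function $s\mapsto f_{v'}(s)/s$ is non-increasing. Thus \eqref{eq:upper} gives $f_v(h)\le2\tau$, while \eqref{eq:lower} gives $f_{v'}(h)\ge\tau/2$ for all $v'$.
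\end{proof}

\begin{theorem}\label{thm:second}
Fix $d\ge2$. The second covering minimum of a rational $d$-polytope can be computed in polynomial time.
\end{theorem}

\begin{proof}
Scale $P$ to a lattice polytope and proceed as follows.
\begin{enumerate}
\item Let $\mathcal M$ consist of the subspaces spanned by at most two vectors of $D(12)$.
\item For each primitive $u\in D(2)$, search for $v_0\in\Z^d\setminus\Z u$ with $f_{v_0}(0)\le w(u)-1$. If there is none, skip $u$. Otherwise run through the powers of two $h$ with $1/(2+4w(v_0))\le h<w(u)$. Add $\lin(u,v)$ to $\mathcal M$ for every non-zero class $v$ modulo $u$ with $f_v(h)\le4\min_{v'}f_{v'}(h)$.
\item Return $\max_{M\in\mathcal M}\mu(P_M)$.
\end{enumerate}

\emph{Correctness.} The output lies between $\mu_1(P)$ and $\mu_2(P)$. If these two numbers differ, then $\mathcal M$ contains an optimal plane by Lemma~\ref{lem:plane}.

\emph{Running time.} The set $D(12)$ has at most $25^d$ elements. For each $u$, change coordinates unimodularly so that $u=e_d$, and take $v_0$ and $v$ in $\Z^{d-1}$. Finding $v_0$ takes $d-1$ integer programs, as in Lemma~\ref{lem:list}. In particular $v_0$ has polynomial size, so there are polynomially many values of $h$. For each of them, Lemma~\ref{lem:list} applied to the $(d-1)$-polytope $P(h)$ lists at most $9^{d-1}$ vectors $v$. Kannan's algorithm carries out the last step.
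\end{proof}

\section{Undecidability of computing covering minima}\label{sec:hard}

By Theorem~\ref{thm:approx}, a hard instance must come arbitrarily close to a tie $\mu_k=\mu_{k-1}$. We construct polytopes with $\mu_{k-1}=1$ for which $\mu_k>1$ holds exactly when a given Diophantine equation is solvable. It is easier to do this with several polytopes at once, so we first show how to merge them.

\subsection{Merging several polytopes into one}

Let $S_1,\dots,S_m\subset\R^n$ be non-empty polytopes of any dimension. Call a lattice projection $U$ of rank $i$ \emph{free} for this family if
\[
\bigcup_{l=1}^m(US_l+\Z^i)\ne\R^i .
\]
We will place the polytopes over the vertices of a cube, as Nguyen and Pak \cite{NP} do to compress unions of integer programs. Here an additional property is needed: no polytope of the family may disappear when the base point moves slightly off the lattice. We achieve this by placing each of them over two opposite facets of a cross-polytope.

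\begin{lemma}\label{lem:merge}
Let $S_1,\dots,S_m\subset\R^n$ be $0$-symmetric rational polytopes, and let $m\le2^{j-1}$. One can compute a centrally symmetric rational $(j+n)$-polytope $P$, in polynomial time for fixed $j$ and $n$, such that:
\begin{enumerate}
\item[(a)] $\mu_j(P)\ge1$.
\item[(b)] If $U$ is free, then $\mu((I_j\oplus U)P)>1$.
\item[(c)] If $1\le i\le n$ and $\mu_{j+i}(P)>1$, then there is a free projection of rank $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C:=[-1,1]^n$, and choose an integer $\rho\ge1$ such that $\rho C$ contains all $S_l$. Assign to every $b\in\{0,1\}^j$ a member $S_b$ of the family, so that $S_b=S_{\mathbf1-b}$ and every member is used. Define
\[
\sigma_b(y):=\sum_{a\colon b_a=0}y_a+\sum_{a\colon b_a=1}(1-y_a)\qquad(y\in\R^j)
\]
and
\[
P:=\{(y,x)\in\R^j\times\R^n\colon\sigma_b(y)\ge0\text{ and }x\in S_b+8\rho\,\sigma_b(y)\,C\text{ for all }b\in\{0,1\}^j\}.
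\]
The condition for $b$ says that $\|x-s\|_\infty\le8\rho\,\sigma_b(y)$ for some $s\in S_b$. So $P$ is a rational polyhedron that can be computed as stated. It is symmetric under $(y,x)\mapsto(\mathbf1-y,-x)$. The inequalities $\sigma_b\ge0$ describe the cross-polytope $\|y-\frac12\mathbf1\|_1\le\frac j2$. Its lattice points are the points of $\{0,1\}^j$, and all of them lie on its boundary. Hence $P$ is bounded. It is full-dimensional by Case 1 below, and projecting onto $y$ proves (a).

If $(y,x)\in P$ and $y\in\Z^j$, then $y$ is some $b\in\{0,1\}^j$. Since $\sigma_b(b)=0$, we get $x\in S_b$. Therefore, if $z\notin\bigcup_l(US_l+\Z^i)$, then $(0,z)\notin(I_j\oplus U)P+\Z^{j+i}$. This proves (b).

For (c) we examine the fiber of $P+\Z^{j+n}$ over an arbitrary point $y\in\R^j$. Note that
\begin{equation}\label{eq:slack}
\sigma_b(y)\ge\tfrac14\quad\Longrightarrow\quad S_b+8\rho\,\sigma_b(y)\,C\supseteq\rho C .
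\end{equation}

\emph{Case 1: $y$ has $\ell_1$-distance at least $\frac14$ from $\Z^j$.} We may assume $y\in[0,1]^j$. Then $\sigma_b(y)=\|y-b\|_1\ge\frac14$ for all $b$. By \eqref{eq:slack}, $P$ contains $\{y\}\times C$, so the fiber is all of $\R^n$.

\emph{Case 2: $y\in e+\Z^j$ with $\|e\|_1<\frac14$.} Fix $l$, and choose $b$ with $S_b=S_{\mathbf1-b}=S_l$. We have $\sigma_b(b+e)=-\sigma_{\mathbf1-b}(\mathbf1-b+e)$. After exchanging $b$ and $\mathbf1-b$ if necessary, $\sigma_b(b+e)\ge0$. For $b'\ne b$ we have $\sigma_{b'}(b+e)\ge1-\|e\|_1>\frac14$. By \eqref{eq:slack}, $P$ contains $\{b+e\}\times S_l$. So the fiber contains $S_l+\Z^n$ for every $l$.

Now let $\mu_{j+i}(P)>1$. By \eqref{eq:KL}, there is a flat $A'$ of dimension $n-i$, parallel to a rational subspace, that misses $P+\Z^{j+n}$. By Case 1, its projection to $\R^j$ lies in the union of the open $\ell_1$-balls of radius $\frac14$ around the lattice points. These balls are bounded and disjoint, so the projection is a single point, and $A'=\{y\}\times A$. By Case 2, $A$ misses every $S_l+\Z^n$. Write $A=U^{-1}(z)$ for a lattice projection $U$ of rank $i$. Since $U\Z^n=\Z^i$, the point $z$ lies in none of the sets $US_l+\Z^i$. Hence $U$ is free.
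\end{proof}

\subsection{Encoding Diophantine equations}

We reduce from Hilbert's tenth problem in eleven unknowns. Sun \cite{Sun} proved that every recursively enumerable set of natural numbers has the form $\{a\colon F(a,x)=0\text{ for some }x\in\Z^{11}\}$ for an integer polynomial $F$. Applied to an undecidable set, this gives the following.

\begin{lemma}[Sun]\label{lem:sun}
There is an integer $g\ge4$ for which it is undecidable whether a given polynomial $F\in\Z[x_1,\dots,x_{11}]$ of degree at most $g$ has an integer zero.
\end{lemma}

Fix such a $g$. Our conditions on projections will be projective, so we must exclude solutions at infinity. For this we use an anisotropic quadratic form, a device that goes back to Robinson \cite{Robinson}. Given $F$, consider the following forms in $x=(x_0,\dots,x_{15})$:
\begin{align*}
G&:=x_0^g\,F(x_1/x_0,\dots,x_{11}/x_0),\\
q_1&:=x_0x_{12}-(x_1^2+\dots+x_{11}^2),\\
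q_2&:=x_0^2+28x_{12}^2-(x_{13}^2+x_{14}^2+x_{15}^2).
\end{align*}

\begin{lemma}\label{lem:infinity}
The system $G=q_1=q_2=0$ has a non-zero integer solution with $|x_0|\le1$ if and only if $F$ has an integer zero. Every integer zero of $F$ extends to a solution with $x_0=1$.
\end{lemma}

\begin{proof}
By Legendre's theorem, a positive integer is a sum of three squares if and only if it is not of the form $4^a(8b+7)$. Given a zero of $F$, set $x_0=1$ and $x_{12}=x_1^2+\dots+x_{11}^2$. Since $1+28x_{12}^2\equiv1\pmod4$, we can choose $x_{13},x_{14},x_{15}$ with $q_2=0$.

Conversely, if $x$ is a solution with $x_0=\pm1$, then $x/x_0$ gives an integer zero of $F$. If $x_0=0$, then $q_1=0$ forces $x_1=\dots=x_{11}=0$. For $x_{12}\ne0$ the number $28x_{12}^2$ has the form $4^a(8b+7)$. So $q_2=0$ forces $x=0$.
\end{proof}

Next we turn this system into the requirement that a plane meet a list of subspaces. We use the Veronese embedding, which converts arbitrary equations into linear equations and conditions of rank one \cite{Mumford}. The resulting incidence problem is in the spirit of Mn\"ev's universality theorem \cite{Mnev}.

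\begin{lemma}\label{lem:encode}
Fix $n\ge2\cdot16^g$. Given $F\in\Z[x_1,\dots,x_{11}]$ of degree at most $g$, one can compute in polynomial time $123$ rational $0$-symmetric polytopes in $\R^n$ such that:
\begin{enumerate}
\item[(a)] There is no free projection of rank one.
\item[(b)] If there is a free projection of rank two, then $F$ has an integer zero.
\item[(c)] If $F$ has an integer zero, then there is a free projection of rank two whose size is polynomial in the size of that zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N:=16^g$ and identify $\R^N$ with the space $(\R^{16})^{\otimes g}$ of tensors $y=(y_\alpha)$, $\alpha\in\{0,\dots,15\}^g$. Let $y^{(a)}$ be the slice of $y$ with $\alpha_1=a$, and let $y_*:=y_{(0,\dots,0)}$. Every integer form $H$ of degree $g$ can be written as $H(x)=\ell_H(x^{\otimes g})$ with an integer linear form $\ell_H$. Let $E\subset\R^N$ be the rational subspace of all symmetric tensors on which $\ell_H$ vanishes for
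\[
H\in\{G\}\cup\{x_a^{g-2}q_1,\ x_a^{g-2}q_2\colon0\le a\le15\}.
\]
For $x\ne0$ we then have $x^{\otimes g}\in E$ if and only if $G(x)=q_1(x)=q_2(x)=0$.

Regard $\R^N\times\R^N$ as a coordinate subspace of $\R^n$, and consider the following $3+\binom{16}2=123$ subspaces of it:
\begin{gather*}
V_1:=E\times\{0\},\qquad V_2:=\{0\}\times E,\qquad V_3:=\{(y,y)\colon y\in\R^N\},\\
V_{ab}:=\{(y,z)\colon y^{(a)}+z^{(b)}=0\}\qquad(0\le a<b\le15).
\end{gather*}
For each of these subspaces $V$, choose a basis of $V^\perp\subset\R^n$ consisting of integer vectors $p$. Let $Z(V)$ be the Minkowski sum of the segments $[-p,p]$. Then $Z(V)+\Z^n=V^\perp+\Z^n$. For a lattice projection $U$ of rank $i$ with row space $M$, we have $U(V^\perp)=\R^i$ if and only if $M\cap V=\{0\}$. Consequently,
\begin{equation}\label{eq:schubert}
UZ(V)+\Z^i\quad
\begin{cases}
\text{equals }\R^i&\text{if }M\cap V=\{0\},\\
\text{has measure zero}&\text{otherwise.}
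\end{cases}
\end{equation}
Let $e\in\R^n$ be the unit vector of the coordinate $y_*$ in the first factor. Our family consists of
\[
S_1:=Z(V_1)+[-\tfrac14e,\tfrac14e]
\]
and the $122$ polytopes $Z(V_2)$, $Z(V_3)$ and $Z(V_{ab})$. Since $S_1\supseteq Z(V_1)$, the row space of a free projection meets all $123$ subspaces non-trivially. As $V_1\cap V_2=\{0\}$, this proves (a).

For a primitive integer tensor $y\in E$, let $U_y$ be the lattice projection with rows $(y,0)$ and $(0,y)$. Then $U_y(V_1^\perp)=\{0\}\times\R$ and $U_ye=(y_*,0)$. Therefore
\begin{equation}\label{eq:strip}
U_yS_1+\Z^2=\bigl([-\tfrac14|y_*|,\tfrac14|y_*|]+\Z\bigr)\times\R .
\end{equation}
The row space of $U_y$ meets $V_2$ and $V_3$ non-trivially. It meets $V_{ab}$ non-trivially if and only if $y^{(a)}$ and $y^{(b)}$ are linearly dependent.

(b) Let $U$ be free of rank two, with row space $M$. Since $M$ meets $V_1$ and $V_2$, it is spanned by $(y,0)$ and $(0,z)$ for some primitive integer tensors $y,z\in E$. Since it meets $V_3$, we have $z=\pm y$. After a change of basis in $\Z^2$, which preserves freeness, we have $U=U_y$.

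The slices of $y$ are pairwise linearly dependent, so $y\in\R x\otimes(\R^{16})^{\otimes(g-1)}$ for a primitive vector $x\in\Z^{16}$. As $y$ is symmetric, the same holds with $\R x$ in any of the $g$ positions. Hence $y$ is a multiple of $x^{\otimes g}$. Both tensors are primitive, so $y=\pm x^{\otimes g}$, and $x$ solves $G=q_1=q_2=0$. Finally, the set \eqref{eq:strip} is not all of $\R^2$, so $|x_0|^g=|y_*|\le1$. By Lemma~\ref{lem:infinity}, $F$ has an integer zero.

(c) Extend the zero of $F$ to a solution $x$ with $x_0=1$; its size is polynomial in that of the zero. The tensor $y:=x^{\otimes g}\in E$ has $y_*=1$ and pairwise dependent slices. By \eqref{eq:strip}, $U_yS_1+\Z^2$ covers half of each unit square. By \eqref{eq:schubert}, the other polytopes contribute a set of measure zero. So $U_y$ is free.
\end{proof}

Combining the two constructions gives the main theorem.

\begin{theorem}\label{thm:undec}
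There is a constant $c$ with the following property. For every fixed $k\ge10$ and $d\ge k+c$, it is undecidable whether a given $0$-symmetric lattice $d$-polytope $P$ satisfies $\mu_k(P)=\mu_{k-1}(P)$. Moreover, no algorithm computes $\mu_k(P)$ for these polytopes.
\end{theorem}

\begin{proof}
Put $c:=2\cdot16^g$, $j:=k-2$ and $n:=d-j\ge c$. Given $F$, take the polytopes of Lemma~\ref{lem:encode}. Since $123\le2^7\le2^{j-1}$, Lemma~\ref{lem:merge} merges them into a centrally symmetric rational $d$-polytope $P_F$.

Lemma~\ref{lem:merge}(a) gives $\mu_{k-1}(P_F)\ge\mu_j(P_F)\ge1$. There is no free projection of rank one, so $\mu_{k-1}(P_F)=1$ by Lemma~\ref{lem:merge}(c). Parts (b) and (c) of the two lemmas, together with \eqref{eq:KL}, give
\[
\mu_k(P_F)>1\quad\Longleftrightarrow\quad F\text{ has an integer zero.}
\]
Translate the center of $P_F$ to the origin and dilate by a common denominator $q$ of the vertices. The resulting $0$-symmetric lattice polytope $P$ has $\mu_{k-1}(P)=1/q$, and $\mu_k(P)=1/q$ if and only if $F$ has no integer zero. Both assertions now follow from Lemma~\ref{lem:sun}.
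\end{proof}

\begin{corollary}
Fix $k$ and $d$ as in Theorem~\ref{thm:undec}, and let $P$ range over the rational $d$-polytopes.
\begin{enumerate}
\item[(a)] The denominator of $\mu_k(P)$ is not bounded by any computable function of the size of $P$.
\item[(b)] Unless $\mathsf P=\mathsf{NP}$, no algorithm approximates $\mu_k(P)$ within a factor $1+\varepsilon$ in time polynomial in the size of $P$ and in $\log(1/\varepsilon)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:KL} and Kannan's theorem, $\mu_k(P)$ is rational. Suppose that we could compute a bound $q$ on its denominator. Theorem~\ref{thm:approx} encloses $\mu_k(P)$ in an interval of length less than $1/q^2$. This interval contains only one fraction with denominator at most $q$. So we could compute $\mu_k(P)$, contradicting Theorem~\ref{thm:undec}.

(b) Given positive integers $\alpha,\beta,\kappa$ with $\kappa\ge2$, it is $\mathsf{NP}$-complete to decide whether $x^2\equiv\alpha\pmod\beta$ for some $x\in\{1,\dots,\kappa-1\}$ \cite{MA}. This is also the problem used in \cite[Section 3]{ABDLT}. By Legendre's theorem, the answer is yes if and only if
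\[
F:=(x_1^2-\alpha-\beta x_2)^2+\bigl(4(x_1-1)(\kappa-1-x_1)+1-x_3^2-x_4^2-x_5^2\bigr)^2
\]
has an integer zero, and in that case there is a zero of polynomial size. The polytope $P_F$ is computed in polynomial time. If the answer is no, then $\mu_k(P_F)=1$.

If the answer is yes, then Lemma~\ref{lem:encode}(c) provides a free projection $U$ of polynomial size. The covering radius of $(I_j\oplus U)P_F$ exceeds $1$, and it has polynomial size because Kannan's algorithm computes it in polynomial time. Hence $\mu_k(P_F)\ge1+2^{-p(L)}$, where $L$ is the size of $(\alpha,\beta,\kappa)$ and $p$ is a fixed polynomial. An approximation with $\varepsilon=2^{-p(L)-2}$ distinguishes the two cases.
\end{proof}

\begin{remark}
The value $10$ is the only place where the number of unknowns in Lemma~\ref{lem:sun} matters. Any version of Matiyasevich's theorem gives Theorem~\ref{thm:undec} with some absolute constant in its place.
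\end{remark}

Our methods do not locate the exact threshold between Theorems~\ref{thm:second} and~\ref{thm:undec}, and they say nothing about exact computation when $d-k$ is small.

\begin{question}
Is $\mu_k$ computable for $3\le k\le9$? Is $\mu_{d-1}$ computable in every dimension $d$?
\end{question}

\end{document}
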